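\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\fp}{f.p.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Gallay--Serre theorem\\ on the numerical measure of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerical measure of a complex $n\times n$ matrix $A$ is the law of $\ip{AX}{X}$, where $X$ is uniform on the unit sphere. Gallay and Serre found a formula for the derivatives of order $n-2$ of its density. They deduced that the density is a polynomial in the regions from which $n$ tangents can be drawn to the Kippenhahn curve. We prove both statements, and the converse of the second, from a Gaussian integral and the residue theorem. The proof treats all matrices at once. We also give a short proof of their central limit theorem under a weaker hypothesis, which is also necessary.
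\end{abstract}

\section{Statements and earlier work}

Let $n\ge2$ and let $A=A_1+iA_2$ be a complex $n\times n$ matrix, with $A_1,A_2$ Hermitian. We identify $\C$ with $\R^2$, and scalars with multiples of the identity. For a unit vector $x\in\C^n$ put $\Phi(x)=\ip{Ax}{x}$. The \emph{numerical measure} $\mu_A$ is the law of $\Phi(X)$, where $X$ is uniform on the unit sphere. Let $\Sigma_A\subset\R^2$ be the compact set of critical values of $\Phi$. For $z\in\R^2$ and $\theta\in\C$ put
\[
\omega(\theta)=(\cos\theta,\sin\theta),\qquad
H_z(\theta)=(A_1-z_1)\cos\theta+(A_2-z_2)\sin\theta .
\]
A prime denotes $d/d\theta$. For unit vectors $x$ we have
\begin{equation}\label{eq:proj}
\ip{H_z(\theta)x}{x}=\omega(\theta)\cdot(\Phi(x)-z).
\end{equation}

The Kippenhahn curve of $A$ is the envelope of the lines $\{u:\omega(\theta)\cdot u=\lambda\}$, where $0\le\theta<\pi$ and $\lambda$ is an eigenvalue of $H_0(\theta)$. Each of these tangents is counted with the multiplicity of $\lambda$. The number of tangents through $z$ is therefore
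\[
N(z)=\sum_{0\le\theta<\pi}\dim\ker H_z(\theta).
\]
As in \cite[\S6.1]{GS}, Hadamard's finite part of the integral of a $2\pi$-periodic meromorphic function $g$ is
\begin{equation}\label{eq:fp}
\fp\int_0^{2\pi}g(\theta)\,d\theta
=\frac12\int_0^{2\pi}\bigl(g(\theta+i\eta)+g(\theta-i\eta)\bigr)\,d\theta ,
\end{equation}
for any $\eta>0$ such that $g$ has no pole $\zeta$ with $0<|\Im\zeta|\le\eta$.

\begin{theorem}\label{thm:main}
For every $A$ the following hold.
\begin{enumerate}
\item[\rm(i)] On $\R^2\setminus\Sigma_A$, the measure $\mu_A$ has a real-analytic density $f_A$. For every homogeneous polynomial $P$ of degree $n-2$ in two variables and every $z\notin\Sigma_A$,
\begin{equation}\label{eq:main}
P(\partial)f_A(z)=-\frac{(n-1)!}{4\pi^2}\,
\fp\int_0^{2\pi}\frac{P(\omega(\theta))}{\det H_z(\theta)}\,d\theta .
\end{equation}
\item[\rm(ii)] On each connected component $\Omega$ of $\R^2\setminus\Sigma_A$, the number $N$ is constant and at most $n$. It equals $n$ if and only if $f_A$ is a polynomial of degree at most $n-3$ on $\Omega$. For $n=2$ this means $f_A=0$ on $\Omega$.
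\end{enumerate}
\end{theorem}

Formula \eqref{eq:main} and the polynomiality of $f_A$ where $N=n$ are the central results of Gallay and Serre \cite[Proposition~6.1, Corollary~6.2]{GS}. The converse is asserted in their introduction, but is not part of their Corollary~6.2.

Their paper also contains a central limit theorem \cite[Theorem~8.5]{GS}. It is the convergence below, under the stronger hypothesis $\|A_n\|=o(\sqrt n/\log n)$. In this theorem and its proof, the subscript of $A_n$ denotes the size of the matrix.

\begin{theorem}\label{thm:clt}
Let $A_n$ be complex $n\times n$ matrices with $\Tr A_n=0$. Suppose that $\frac1n\Tr(A_n^*A_n)\to a$ and $\frac1n\Tr(A_n^2)\to b$, where $0\le b<a$. Then $\mu_{\sqrt nA_n}$ converges weakly to the Gaussian law with density
\[
\frac1{\pi\sqrt{a^2-b^2}}\exp\Bigl(-\frac{z_1^2}{a+b}-\frac{z_2^2}{a-b}\Bigr)
\]
if and only if $\|A_n\|=o(\sqrt n)$.
\end{theorem}

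\paragraph{Earlier proofs.}
We know of two routes to the polynomial regions.

Gallay and Serre identify the projections of $\mu_A$ with $B$-splines and invert the Radon transform. They then compute Hilbert transforms of derivatives of divided differences. This gives \eqref{eq:main} when $H_0(\theta)$ has simple spectrum for all real $\theta$. They reach other matrices by approximation, which requires the continuity in $A$ of both sides of \eqref{eq:main}. That step is only outlined. It uses a coarea formula for $f_A$, analytic branches of eigenvalues, the description of $\Sigma_A$ by the Kippenhahn curve and its bitangents, and perturbation theory.

Jefferies \cite{J} identifies $\mu_A$, up to a constant, with the time-one trace of the fundamental solution of $\det(\partial_t+A_1\partial_1+A_2\partial_2)$. He obtains polynomiality where the Petrovsky cycle vanishes. This works for any number of Hermitian matrices, but rests on the Herglotz--Petrovsky--Leray formulas and the theory of lacunas of Petrovsky \cite{P} and Atiyah, Bott and G\aa rding \cite{ABG}. For the associated first-order system in the plane, the lacuna criterion $N=n$ was proved by Bazer and Yen \cite{BY}, and again with Clifford analysis by Jefferies and Straub \cite{JS}.

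The central limit theorem is proved in \cite{GS} through the Lindeberg--Feller theorem.

\paragraph{What is new.}
Our contribution is the proof of Theorem~\ref{thm:main}, which rests on two observations.
\begin{itemize}
\item The Poisson integral of $\mu_A$ at height $\eps$ satisfies \eqref{eq:main} \emph{exactly}, with $H_z+i\eps$ in place of $H_z$ and an ordinary integral. This holds for all $A$ and all $z$, and replaces the splines and the Radon and Hilbert transforms.
\item For $z\notin\Sigma_A$, adding $i\eps$ moves all the poles that come from one real pole to the same side of the real axis. Only the sum of their residues matters, and it drops out in the limit when we take real parts. Multiple eigenvalues therefore cost nothing.
\end{itemize}
There is no generic case, no approximation of $A$, no eigenvalue perturbation theory and no theory of hyperbolic equations. The existence and analyticity of $f_A$ off $\Sigma_A$ come out of the argument, and the converse in (ii) follows from one explicit choice of $P$. We use no result of the papers above. We do not discuss the regularity of $f_A$ across $\Sigma_A$, which is a separate topic of \cite{GS}.

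The ingredients are classical. Identity \eqref{eq:gauss} appears as a power series in \cite[Proposition~5.3]{D}. Identity \eqref{eq:wave} is a plane wave decomposition, the scalar counterpart of the one used in \cite{JS}. The Lemma is a form of Krein's argument on eigenvalues of definite type; see \cite{GLR}. Converse theorems on lacunas go back to \cite{P,ABG}. Theorem~\ref{thm:clt} uses the Gaussian representation of $X$, as does \cite{GS}, followed by the standard computation for Gaussian quadratic forms.

\section{Proof of Theorem \ref{thm:main}}

By linearity we may assume that $P$ has real coefficients.

\subsection*{Step 1. An exact formula for the Poisson integral}

Let $M$ be a normal matrix whose eigenvalues have positive real parts. Compute $\pi^{-n}\int_{\C^n}e^{-\ip{Mv}{v}}\,dv$ first in an orthonormal eigenbasis and then in polar coordinates. Since the unit sphere has area $2\pi^n/(n-1)!$, we get
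\begin{equation}\label{eq:gauss}
\frac1{\det M}=\frac2{(n-1)!}\,\E\int_0^\infty e^{-r^2\ip{MX}{X}}r^{2n-1}\,dr
=\E\bigl[\ip{MX}{X}^{-n}\bigr].
\end{equation}

Next let $\eps>0$ and $u\in\R^2$. Differentiating the elementary integral
$\int_0^{2\pi}(\eps-i\omega(\theta)\cdot u)^{-1}d\theta=2\pi(\eps^2+|u|^2)^{-1/2}$
in $\eps$ gives a formula for the Poisson kernel of $\R^2$:
\begin{equation}\label{eq:wave}
p_\eps(u):=\frac{\eps}{2\pi(\eps^2+|u|^2)^{3/2}}
=-\frac1{4\pi^2}\int_0^{2\pi}\frac{d\theta}{(\omega(\theta)\cdot u+i\eps)^2}.
\end{equation}
Put $f_\eps(z)=(p_\eps*\mu_A)(z)=\E\,p_\eps(\Phi(X)-z)$. This function is real and smooth. Since $p_\eps$ is an approximate identity, $f_\eps\to\mu_A$ as distributions when $\eps\downarrow0$.

Set $u=\Phi(X)-z$ in \eqref{eq:wave}, differentiate $n-2$ times in $z$, and take expectations. All interchanges are justified because $|\omega\cdot u+i\eps|\ge\eps$. By \eqref{eq:proj}, and then by \eqref{eq:gauss} with $iM=H_z(\theta)+i\eps$,
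\begin{align}
P(\partial)f_\eps(z)
&=-\frac{(n-1)!}{4\pi^2}\int_0^{2\pi}
\E\,\frac{P(\omega(\theta))}{(\ip{H_z(\theta)X}{X}+i\eps)^n}\,d\theta\notag\\
&=-\frac{(n-1)!}{4\pi^2}\int_0^{2\pi}
\frac{P(\omega(\theta))}{\det(H_z(\theta)+i\eps)}\,d\theta .\label{eq:exact}
\end{align}

\subsection*{Step 2. Where the poles go}

\begin{lemma}
Let $z_0\notin\Sigma_A$ and $\theta_0\in\R$, and suppose that $V=\ker H_{z_0}(\theta_0)\ne\{0\}$.
\begin{enumerate}
\item[\rm(a)] The function $\det H_{z_0}$ vanishes at $\theta_0$ to order exactly $\dim V$.
\item[\rm(b)] There is $\sigma=\pm1$ such that every solution $(\zeta,z,\eps)\in\C\times\R^2\times\R$ of $\det(H_z(\zeta)+i\eps)=0$ close enough to $(\theta_0,z_0,0)$ satisfies $\sign\Im\zeta=\sigma\sign\eps$. Here $\sign0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_{z_0}(\theta_0)$ and $H'=H'_{z_0}(\theta_0)$. Suppose that $\ip{H'x}{x}=0$ for a unit vector $x\in V$. By \eqref{eq:proj} and its derivative, $\Phi(x)-z_0$ is orthogonal to both $\omega(\theta_0)$ and $\omega'(\theta_0)$, so $\Phi(x)=z_0$. Also by \eqref{eq:proj}, the differential of $\omega(\theta_0)\cdot\Phi$ at $x$ is $2\Re\ip{Hx}{\cdot}=0$. Thus $z_0$ is a critical value, a contradiction. The unit sphere of the complex space $V$ is connected, so $\ip{H'x}{x}$ has a constant sign on it. Call this sign $-\sigma$.

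(a) We have $H_{z_0}(\theta_0+h)=H\cos h+H'\sin h$. Write this matrix in an orthonormal basis that begins with a basis of $V$. Divide the first $\dim V$ columns by $\sin h$ and let $h\to0$. The limit is block triangular. Its diagonal blocks are the compression of $H'$ to $V$, which is definite, and $H|_{V^\perp}$. Both are invertible.

(b) Write $\zeta=\theta+i\tau$ and take a unit vector $x$ with $(H_z(\zeta)+i\eps)x=0$. Since $H_z(\zeta)=H_z(\theta)\cosh\tau+iH_z'(\theta)\sinh\tau$, the imaginary part of $\ip{(H_z(\zeta)+i\eps)x}{x}=0$ reads
\[
\ip{H_z'(\theta)x}{x}\sinh\tau=-\eps .
\]
As $(\zeta,z,\eps)\to(\theta_0,z_0,0)$, every limit point of these vectors $x$ is a unit vector of $V$. By compactness, $\ip{H'_z(\theta)x}{x}$ therefore has sign $-\sigma$ for all solutions close enough.
\end{proof}

\subsection*{Step 3. The limit $\eps\downarrow0$}

Fix $z_0\notin\Sigma_A$ and work on the cylinder $\C/2\pi\mathbb Z$. By (a), the trigonometric polynomial $\det H_{z_0}$ is not identically zero. Let $\theta_1,\dots,\theta_m$ be its distinct real zeros (possibly $m=0$), and let $\sigma_1,\dots,\sigma_m$ be the signs given by (b). Choose $\eta>0$ so that the strip $|\Im\zeta|\le\eta$ contains no other zero. Choose disjoint open discs $D_k$ centred at $\theta_k$, of radius less than $\eta$ and small enough for (b) to apply.

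For $(z,\eps)$ near $(z_0,0)$, the denominator of
\[
g(\zeta)=\frac{P(\omega(\zeta))}{\det(H_z(\zeta)+i\eps)}
\]
has no zero in the strip outside these discs, by compactness. Hence
\[
J(z,\eps)=\frac12\int_0^{2\pi}\bigl(g(\theta+i\eta)+g(\theta-i\eta)\bigr)\,d\theta,
\qquad
\rho_k(z,\eps)=\frac1{2\pi i}\oint_{\partial D_k}g(\zeta)\,d\zeta
\]
are analytic in $(z,\eps)$ near $(z_0,0)$. They are \emph{real} when $\eps=0$, because then $g(\bar\zeta)=\overline{g(\zeta)}$.

For $\eps>0$, part (b) says that all the poles in $D_k$ lie above the real axis if $\sigma_k=1$, and below it if $\sigma_k=-1$. Shift the real contour up by $\eta$, shift it down by $\eta$, and average the two results. The residue theorem gives
\[
\int_0^{2\pi}g(\theta)\,d\theta=J(z,\eps)+\pi i\sum_{k}\sigma_k\,\rho_k(z,\eps).
\]
The left side is real by \eqref{eq:exact}. The real part of the right side tends to $J(z,0)$ as $\eps\downarrow0$, uniformly for $z$ near $z_0$. So \eqref{eq:exact} gives
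\[
P(\partial)\mu_A=-\frac{(n-1)!}{4\pi^2}\,J(\cdot,0)
\quad\text{as distributions near }z_0 .
\]
Thus all derivatives of $\mu_A$ of order $n-2$ are real-analytic near $z_0$. By integration, so is $\mu_A$. Evaluating at $z_0$ and comparing with \eqref{eq:fp} proves (i).

Now take $\eps=0$ and $z$ near $z_0$. By the argument principle, the number of zeros of $\det H_z$ in $\bigcup_kD_k$ does not depend on $z$. By (b) these are exactly its real zeros. By (a) and $H_z(\theta+\pi)=-H_z(\theta)$, there are $2N(z)$ of them. So $N$ is locally constant off $\Sigma_A$.

\subsection*{Step 4. The polynomial regions}

Fix $z\notin\Sigma_A$ and factor the following nonzero real binary form of degree $n$:
\[
\det\bigl(\xi_1(A_1-z_1)+\xi_2(A_2-z_2)\bigr)=L(\xi)\,Q(\xi).
\]
Here $L$ is a constant times a product of real linear forms, and $Q>0$ on $\R^2\setminus\{0\}$. At $\xi=\omega(\zeta)$, each linear factor is a multiple of $\sin(\zeta-\alpha)$ with $\alpha$ real, and has one simple zero in $[0,\pi)$. So $\deg L=N(z)$ by (a), and $Q$ has even degree $2\ell=n-N(z)\ge0$.

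If $N(z)=n$, then $Q$ is constant. The integrand in \eqref{eq:main} has no nonreal pole and is $O(e^{-2|\Im\zeta|})$ as $|\Im\zeta|\to\infty$. Letting $\eta\to\infty$ in \eqref{eq:fp} shows that all derivatives of $f_A$ of order $n-2$ vanish at $z$.

If $N(z)<n$, then $P(\xi)=L(\xi)\,(\xi_1^2+\xi_2^2)^{\ell-1}$ is a homogeneous polynomial of degree $n-2$, and \eqref{eq:main} gives
\[
P(\partial)f_A(z)=-\frac{(n-1)!}{4\pi^2}\int_0^{2\pi}\frac{d\theta}{Q(\omega(\theta))}<0 .
\]

A smooth function on a connected open set is a polynomial of degree at most $n-3$ exactly when all its derivatives of order $n-2$ vanish. This proves (ii).\qed

\begin{remark}[Lacunas]
The application to hyperbolic systems in \cite[\S6.3]{GS} also follows from \eqref{eq:gauss}; compare \cite{J}. Let $\mathcal D=\partial_t+A_1\partial_1+A_2\partial_2$, and define a tempered measure $\nu$ on $\R\times\R^2$ by
\[
\int\varphi\,d\nu=\int_0^\infty\E\,\varphi(t,t\Phi(X))\,\frac{t^{n-1}\,dt}{(n-1)!}.
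\]
For $\Re s>0$ and $\xi\in\R^2$, identity \eqref{eq:gauss} gives
\[
\int e^{-st-i\xi\cdot y}\,d\nu(t,y)=\E\bigl[(s+i\xi\cdot\Phi(X))^{-n}\bigr]
=\frac1{\det(s+i\xi_1A_1+i\xi_2A_2)}.
\]
Hence $(\det\mathcal D)\nu=\delta_0$, and by Cramer's rule $(\adj\mathcal D)\nu$ is the forward fundamental solution of $\mathcal D$. Where $t>0$ and $y/t\notin\Sigma_A$, the density of $\nu$ is $t^{n-3}f_A(y/t)/(n-1)!$. If also $N(y/t)=n$, this is locally a polynomial of degree at most $n-3$. Since $\adj\mathcal D$ is homogeneous of order $n-1$, the fundamental solution vanishes there.
\end{remark}

\section{Proof of Theorem \ref{thm:clt}}

Let $G\in\C^n$ have density $\pi^{-n}e^{-\|x\|^2}$. Then $X=G/\|G\|$ is uniform on the sphere, and $\|G\|^2/n$ has mean $1$ and variance $1/n$. By Slutsky's lemma we may replace $\sqrt n\ip{A_nX}{X}$, in both directions of the theorem, by
\[
Y_n=\frac{\|G\|^2}{n}\,\sqrt n\ip{A_nX}{X}=\frac{\ip{A_nG}{G}}{\sqrt n}.
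\]
Fix $\xi=\xi_1+i\xi_2$. Let $t_1,\dots,t_n$ be the eigenvalues of the Hermitian matrix $T=(\bar\xi A_n+\xi A_n^*)/(2\sqrt n)$. The hypotheses give
\[
\sum_jt_j=0,\qquad
\sum_jt_j^2=\Tr T^2\longrightarrow v:=\tfrac12\bigl((a+b)\xi_1^2+(a-b)\xi_2^2\bigr).
\]
The stated Gaussian law has characteristic function $e^{-v/2}$ at $\xi$. Since $\xi\cdot Y_n=\ip{TG}{G}$, integration in an eigenbasis of $T$ gives
\[
\phi_n:=\E\,e^{i\xi\cdot Y_n}=\prod_j(1-it_j)^{-1}.
\]

If $\|A_n\|=o(\sqrt n)$, then $\max_j|t_j|\to0$. Taylor's formula gives
\[
\phi_n=\exp\Bigl(i\sum_jt_j-\frac12\sum_jt_j^2+O\Bigl(\max_j|t_j|\sum_jt_j^2\Bigr)\Bigr)\longrightarrow e^{-v/2},
\]
and weak convergence follows from L\'evy's continuity theorem.

Conversely, if $\phi_n\to e^{-v/2}$, then
\[
\sum_j\bigl(t_j^2-\log(1+t_j^2)\bigr)=\sum_jt_j^2+2\log|\phi_n|\longrightarrow0 .
\]
The function $s-\log(1+s)$ vanishes at $0$ and increases strictly on $[0,\infty)$. So $\|T\|=\max_j|t_j|\to0$. Taking $\xi=1$ and $\xi=i$ gives $\|A_n\|=o(\sqrt n)$.\qed

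\end{document}
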